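\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dvol}}
\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\Area}{area}
\DeclareMathOperator{\TSC}{tsc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}

\title{On the magnitude of spheres and homogeneous manifolds:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Willerton's two main theorems on the
magnitude of homogeneous Riemannian manifolds. The formula for the $n$-sphere
is reduced to the fact that a bounded polynomial is constant. The asymptotic
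formula in terms of volume and total scalar curvature is obtained by
integrating one inequality for the volumes of balls.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Magnitude is a measure of the size of a metric space, due to
Leinster~\cite{Leinster}. Willerton~\cite{Willerton} studied it for infinite
spaces by means of weight measures, and proved two main theorems. The first
\cite[Theorem~7]{Willerton} evaluates it on the $n$-sphere of radius $R$ with
the geodesic distance:
\[
|S^n_R|=\begin{cases}
\dfrac{2}{1+e^{-\pi R}}\displaystyle\prod_{k=1,3,\dots,n-1}
   \Bigl(1+\frac{R^2}{k^2}\Bigr)&\text{for $n$ even},\\[1.8em]
\dfrac{\pi R}{1-e^{-\pi R}}\displaystyle\prod_{k=2,4,\dots,n-1}
   \Bigl(1+\frac{R^2}{k^2}\Bigr)&\text{for $n$ odd}.
\end{cases}
\]
The second \cite[Theorem~11]{Willerton} concerns any closed homogeneous
Riemannian $n$-manifold $X$. If $tX$ is $X$ with its distances multiplied by
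$t$, then
\[
|tX|=\frac{1}{n!\,\omega_n}\Bigl(\Vol(X)\,t^n+\frac{n+1}{6}\TSC(X)\,t^{n-2}
     +O(t^{n-4})\Bigr)\quad\text{as }t\to\infty,
\]
where $\omega_n$ is the volume of the Euclidean unit $n$-ball and $\TSC(X)$ is
the integral of the scalar curvature. Both theorems are proved in full here,
from calculus and the basic properties of the exponential map.

The sphere formula is proved in~\cite{Willerton} by computing the cases $n=1$
and $n=2$, deriving two recurrences through three integrations by parts, and
using induction. We need none of these steps. The reciprocal of the magnitude
is, up to a simple exponential factor, a rational function of $R$ with a
visible denominator of degree $n$. It decays like $R^{-n}$, so its numerator
is constant. This treats all dimensions at once, and no coefficient of the
numerator is ever computed.

The asymptotic formula is proved in~\cite{Willerton} by slicing $X$ into
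distance spheres, quoting the expansion of their areas, and quoting Watson's
Lemma. We use balls instead. Their volumes are bounded, so the Taylor estimate
for small balls is automatically true at every radius and can simply be
integrated. Watson's Lemma is then unnecessary, and so is any discussion of
distance spheres that meet the cut locus, where they may be singular. The
local geometric input is essentially the same as Willerton's, but we include
its proof.

Some credit is due elsewhere. The integral behind the sphere formula is
classical, being a case of the beta integral~\cite[(5.12.6)]{DLMF}, and
determining a rational function from its poles and its decay is an old device.
Willerton pointed out after his proof that the numerator of his formula has
equally spaced imaginary roots; here that pattern is what drives the proof.
The expansion of the volume of a small ball is also classical
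(see~\cite{Gray}), and our derivation of it is the textbook one by Jacobi
fields. What this note contributes is the shorter route through these
ingredients.

Later work has gone towards greater generality. The original argument is
carried over to the spread of non-homogeneous manifolds in~\cite{Spread}.
Gimperlein, Goffeng and Louca~\cite{GGL} obtain complete expansions by
pseudodifferential methods, under a hypothesis on the distance function.
Gimperlein and Goffeng~\cite{GG} relate such expansions to Riesz energies,
taking the scalar curvature coefficient from Willerton's theorem. None of this
is used below.

\subsection*{Synopsis}
Section~1 expresses the magnitude of a homogeneous manifold as a single
integral. Section~2 estimates the volumes of balls. Section~3, which is
independent of Section~2, proves the sphere formula. Section~4 proves the
asymptotic formula and specializes it to surfaces.

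\section{Magnitude from weight measures}

This section fixes the definitions, which are those of~\cite{Willerton}, and
recalls how homogeneity is used.

\begin{defn}
A finite signed Borel measure $\nu$ on a metric space $X$ is a \emph{weight
measure} if $\int_X e^{-d(x,y)}\,\dd\nu(x)=1$ for every $y\in X$. In that case
the \emph{magnitude} of $X$ is $|X|:=\nu(X)$.
\end{defn}

From now on $X$ is a closed, connected Riemannian manifold of dimension
$n\ge1$, with geodesic distance $d$ and a chosen point $o$. (Compactness is
tacit in~\cite{Willerton}, where the volume and diameter are taken to be
finite.) We call $X$ \emph{homogeneous} if its isometries act transitively.
For $t\ge 0$ put
\[
Z(t):=\int_X e^{-t\,d(x,o)}\,\dvol(x).
\]
The following is the case we need of Speyer's theorem
\cite[Theorem~1]{Willerton}.

\begin{lemma}\label{Lemma:Speyer}
If $X$ is homogeneous then $|tX|=\Vol(X)/Z(t)$ for all $t>0$.
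\end{lemma}

\begin{proof}
Isometries preserve volume, so $Z(t)$ does not depend on $o$. This says that
$\Vol/Z(t)$ is a weight measure on $tX$. If $\nu$ is any weight measure on
$tX$, integrating its defining equation against $\dvol(y)$ gives
$Z(t)\,\nu(X)=\Vol(X)$.
\end{proof}

\section{Volumes of balls in Riemannian manifolds}

This section contains the one geometric estimate that we need. Let $V(r)$ be
the volume of the open ball of radius $r$ about $o$. Write $\Rm$ for the
curvature tensor, $\Ric(v,v)$ for the trace of $w\mapsto\Rm(w,v)v$ on $T_oX$,
and $\tau$ for the trace of $\Ric$, that is, the scalar curvature at $o$.

We use two standard properties of the exponential map $\exp\colon T_oX\to X$
\cite[Chapters~6 and~10]{Lee}. For small $r$ it takes the ball $\{|v|<r\}$
diffeomorphically onto the ball of radius $r$ about $o$. Also, along the
geodesic $\gamma(r)=\exp(rv)$ the field $Y(r)=r\,(\dd\exp)_{rv}w$ satisfies
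the Jacobi equation $Y''=-\Rm(Y,\gamma')\gamma'$, with $Y(0)=0$ and $Y'(0)=w$.

\begin{lemma}\label{Lemma:Balls}
There is a constant $C$ such that, for \emph{all} $r>0$,
\[
\Bigl|V(r)-\omega_n r^n+\frac{\omega_n\tau}{6(n+2)}\,r^{n+2}\Bigr|
   \le C r^{n+4}.
\]
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $\exp$, a smooth function near $0\in T_oX$. Fix $v$
and identify the tangent spaces along $\gamma$ by parallel transport. The
matrix $A(r):=r\,(\dd\exp)_{rv}$ satisfies $A''=-KA$, $A(0)=0$ and
$A'(0)=\mathrm{Id}$, where $K(0)$ has trace $\Ric(v,v)$. Thus
$A''=-rK(0)+O(r^2)$, and integrating twice gives
\[
J(rv)=\det\frac{A(r)}{r}
   =\det\Bigl(\mathrm{Id}-\frac{r^2}{6}K(0)+O(r^3)\Bigr)
   =1-\frac{r^2}{6}\Ric(v,v)+O(r^3).
\]
As $v$ was arbitrary, the Taylor expansion of $J$ is
\[
J(v)=1-\tfrac16\Ric(v,v)+(\text{a cubic form in }v)+O(|v|^4).
\]
Integrate this over $\{|v|<r\}$. The cubic form is odd and contributes
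nothing, while in orthonormal coordinates $v_iv_j$ integrates to
$\delta_{ij}\,\omega_nr^{n+2}/(n+2)$. This proves the inequality on some
interval $0<r\le\epsilon$. For $r\ge\epsilon$ it holds after enlarging $C$,
because $V(r)\le\Vol(X)$.
\end{proof}

\section{The magnitude of the $n$-sphere}

In this section we prove the exact formula. The sphere $S^n_R$ is the unit
sphere scaled by $R$, so Lemma~\ref{Lemma:Speyer} in polar coordinates reads
\[
|S^n_R|=\frac{I(0)}{I(R)},\qquad\text{where}\quad
I(R):=\int_0^\pi e^{-Rr}\sin^{n-1}r\,\dd r.
\]

\begin{thm}[Willerton]\label{Thm:Spheres}
For $n\ge1$ and $R>0$, with an empty product equal to $1$,
\[
|S^n_R|=\begin{cases}
\dfrac{2}{1+e^{-\pi R}}\displaystyle\prod_{k=1,3,\dots,n-1}
   \Bigl(1+\frac{R^2}{k^2}\Bigr)&\text{for $n$ even},\\[1.8em]
\dfrac{\pi R}{1-e^{-\pi R}}\displaystyle\prod_{k=2,4,\dots,n-1}
   \Bigl(1+\frac{R^2}{k^2}\Bigr)&\text{for $n$ odd}.
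\end{cases}
\]
\end{thm}

\begin{proof}
The function $\sin^{n-1}r$ is a linear combination of the $n$ exponentials
$e^{ikr}$ with $k\in\Lambda:=\{1-n,3-n,\dots,n-1\}$. Each of these integrates
against $e^{-Rr}$ over $[0,\pi]$ to $(1+(-1)^ne^{-\pi R})/(R-ik)$. So, for
some polynomial $p$,
\[
I(R)=\bigl(1+(-1)^ne^{-\pi R}\bigr)\,
     \frac{p(R)}{\prod_{k\in\Lambda}(R-ik)}.
\]
Since $0\le\sin r\le r$ on $[0,\pi]$, we have $0<I(R)\le(n-1)!\,R^{-n}$. Hence
$p$ is bounded as $R\to\infty$, and is therefore a non-zero constant.

Pairing $k$ with $-k$ in the product, we see that $I(0)/I(R)$ is a constant
multiple of the stated expression. Both tend to $1$ as $R\to0$, so they are
equal.
\end{proof}

The proof also explains the shape of the answer. The roots $ik$ come from the
frequencies of $\sin^{n-1}$, and the extra factor $R$ in odd dimensions comes
from the frequency zero.

\section{Asymptotics for homogeneous manifolds}

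In this last section we integrate Lemma~\ref{Lemma:Balls}. On a homogeneous
manifold the scalar curvature is constant, so $\TSC(X)=\tau\Vol(X)$.

\begin{thm}[Willerton]\label{Thm:Asymptotics}
For a closed homogeneous Riemannian $n$-manifold $X$,
\[
|tX|=\frac{1}{n!\,\omega_n}\Bigl(\Vol(X)\,t^n+\frac{n+1}{6}\TSC(X)\,t^{n-2}
     +O(t^{n-4})\Bigr)\quad\text{as }t\to\infty.
\]
\end{thm}

\begin{proof}
Write $e^{-t\,d(x,o)}$ as the integral of $e^{-s}$ over $s>t\,d(x,o)$ and
exchange the order of integration. Then use Lemma~\ref{Lemma:Balls}, which is
valid on the whole range of integration, and
$\int_0^\infty e^{-s}s^m\,\dd s=m!$. This gives
\[
Z(t)=\int_0^\infty e^{-s}\,V(s/t)\,\dd s
    =\frac{n!\,\omega_n}{t^n}
     \Bigl(1-\frac{(n+1)\tau}{6t^2}+O(t^{-4})\Bigr).
\]
Now take reciprocals and apply Lemma~\ref{Lemma:Speyer}.
\end{proof}

The theorem is also stated in~\cite{Willerton} in terms of the intrinsic
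volumes $\mu_n=\Vol$ and $\mu_{n-2}=\TSC/4\pi$. For $n\ge2$ we have
$n\omega_n=2\pi\omega_{n-2}$, which converts the formula above into that
version:
\[
|tX|=\frac{\mu_n(X)}{n!\,\omega_n}\,t^n
    +\frac{(n+1)\,\mu_{n-2}(X)}{3\,(n-1)!\,\omega_{n-2}}\,t^{n-2}+O(t^{n-4}).
\]
For a closed surface the Gauss--Bonnet theorem says that $\TSC=4\pi\chi$, so
we recover Willerton's corollary as well.

\begin{cor}
A closed homogeneous Riemannian surface $\Sigma$ satisfies
\[
|t\Sigma|=\frac{\Area(\Sigma)}{2\pi}\,t^2+\chi(\Sigma)+O(t^{-2})
\quad\text{as }t\to\infty.
\]
\end{cor}

\end{document}
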